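\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\vep}{\varepsilon}
\newcommand{\Cl}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Bad}{\mathcal B}
\newcommand{\Gr}{\mathsf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\conn}{\leftrightarrow}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Hypercube percolation outside the critical window]{Limit laws for
hypercube percolation outside the critical window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bond percolation on $\{0,1\}^m$ at $p=p_c(1\pm\vep)$, for any
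$\vep\to0$ with $\Lambda=\vep^32^m\to\infty$. We prove that the largest cluster
below the critical window, and the second largest cluster above it, has
$(2+o(1))\vep^{-2}\log\Lambda$ vertices with high probability. We also find the
limit law: for an explicit $\delta\sim\vep^2/2$, the quantity
$\delta|\Cl|-\log\Lambda+\frac52\log\log\Lambda$ is asymptotically Gumbel, and
the top cluster sizes form a Poisson process. These clusters have diameter of
order $\vep^{-1}\sqrt{\log\Lambda}$.

The first-order subcritical asymptotics hold on all transitive graphs of growing
degree that satisfy the strong triangle condition.
\end{abstract}
\maketitle

\section{Introduction \& main results}

Let $Q_m$ be the graph on $\{0,1\}^m$ in which two vertices are adjacent when
they differ in one coordinate, and put $V=2^m$. Under $\P_p$ the edges of $Q_m$
are open independently with probability $p$. The components of the open subgraph
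are called \emph{clusters}. We write $\Cl=\Cl(v)$ for the cluster of a vertex $v$
and $\Cl_j$ for the $j$th largest cluster. An event holds \emph{with high
probability} (whp) if its probability tends to $1$ as $m\to\infty$.

Since the work of Erd\H os and Spencer \cite{ES}, the guiding question for this
model has been how closely its phase transition follows that of the random graph
$G(n,p)$. For $p=(1\pm\vep)/n$ with $\vep\to0$ the latter is well understood.
\begin{itemize}
\item \emph{Inside the window}, when $\vep=O(n^{-1/3})$, the cluster sizes
divided by $n^{2/3}$ have a nondegenerate limit \cite{Ald}.
\item \emph{Below the window}, $|\Cl_1|\sim2\vep^{-2}\log(\vep^3n)$, with Gumbel
fluctuations of order $\vep^{-2}$; see \cite{Bol,Luc}, and \cite{BR,Rio} for the
final form of the limit law.
\item \emph{Above the window}, $|\Cl_1|\sim2\vep n$, and $|\Cl_2|$ behaves as
$|\Cl_1|$ does below the window \cite{Bol,Luc}. This is known as \emph{duality}.
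\end{itemize}

On the hypercube we let $\chi(p)=\E_p|\Cl|$ and, following Borgs, Chayes, van der
Hofstad, Slade and Spencer \cite{B1}, define $p_c$ by
\begin{equation}\label{e:pc}
\chi(p_c)=\lambda V^{1/3},
\end{equation}
where $\lambda>0$ is any sufficiently small constant. Blanc-Renaudie, Broutin
and Nachmias \cite{BBN} found the scaling limit inside the window, and van der
Hofstad and Nachmias \cite{vHN} found the size of the giant cluster above it. As
noted in \cite[Section~1.2]{BBN}, two parts of the picture have remained open:
concentration below the window, and the second largest cluster above it. We
settle both, and obtain the limit laws.

Throughout the paper $\vep=\vep_m>0$, and we assume only that
\begin{equation}\label{e:regime}
p=p_c(1\pm\vep),\qquad\vep\to0,\qquad\Lambda:=\vep^3V\to\infty.
\end{equation}
We put $L=\log\Lambda$ and
\begin{equation}\label{e:delta}
\delta:=\log\frac{p_c}{p}+\frac{1-p_c}{p_c}\log\frac{1-p_c}{1-p}
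=\frac{\vep^2}{2(1-p_c)}+O(\vep^3).
\end{equation}

\subsection{The largest subcritical clusters}
Let $p=p_c(1-\vep)$. Bollob\'as, Kohayakawa and \L uczak \cite{BKL} proved that
$|\Cl_1|=(2+o(1))\vep^{-2}L$ whp when $\vep\ge(\log m)^2/(\sqrt m\log\log m)$.
The upper bound was extended to the whole range \eqref{e:regime} in
\cite{B1,B2}. Hulshof and Nachmias \cite{HN} then showed that
$|\Cl_1|=\Theta(\vep^{-2}L)$ in the whole range, and conjectured that the
constant is $2$; see also \cite[Section~3]{B3}. Our first theorem proves this
conjecture and identifies the fluctuations. Let $\Gamma_1<\Gamma_2<\cdots$ be
the points of a rate one Poisson process on $(0,\infty)$.

\begin{theorem}\label{t:sub}
Consider percolation on $Q_m$ at $p=p_c(1-\vep)$, and assume \eqref{e:regime}.
Then, jointly for any fixed finite set of indices $j\ge1$,
\[
\delta|\Cl_j|-\log\Lambda+\tfrac52\log\log\Lambda\ \xrightarrow{\ d\ }\
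-\log(4\sqrt\pi\,\Gamma_j).
\]
In particular $|\Cl_j|=(2+o(1))\vep^{-2}\log(\vep^3V)$ whp, and for all
$x\in\mathbb R$,
\[
\P_p\Big(|\Cl_1|\le\delta^{-1}\big(\log\Lambda-\tfrac52\log\log\Lambda+x\big)\Big)
\longrightarrow\exp\Big(-\frac{e^{-x}}{4\sqrt\pi}\Big).
\]
\end{theorem}

The main step is an asymptotic formula for the cluster tail, valid on both sides
of $p_c$. The lower bound in \cite[Theorem~1.2]{HN} determines the subcritical
exponent up to a constant factor.

\begin{theorem}\label{t:tail}
Consider percolation on $Q_m$ and assume \eqref{e:regime}. If
$\vep^2k\to\infty$ and $k=O(\vep^{-2}L)$, then
\[
\P_p(k\le|\Cl|\le2k)=(1+o(1))\sqrt{2/\pi}\;\vep^{-2}k^{-3/2}e^{-\delta k}.
\]
For $p<p_c$ the same formula holds for $\P_p(|\Cl|\ge k)$.
\end{theorem}

\begin{rk}
One cannot in general replace $\delta$ by $\vep^2/2$. Since $L$ may have order
$m$, even the factor $1-p_c$ in \eqref{e:delta} affects the limit.
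\end{rk}

\subsection{Duality, and the diameter of the largest clusters}
For fixed $\vep>0$ the second largest supercritical cluster has size $O(m)$
\cite{BKL}. The supercritical analysis in \cite{BKL} requires
$\vep\ge60(\log m)^3/m$, and the bound known in the whole range \eqref{e:regime}
was $|\Cl_2|=o(\vep V)$ \cite{vHN}. Duality is posed as an open problem in
\cite[Sections 1.1 and 8]{vHN}. We prove it at the level of the limit law.

\begin{theorem}\label{t:super}
Consider percolation on $Q_m$ at $p=p_c(1+\vep)$, and assume \eqref{e:regime}.
Then Theorem~\ref{t:sub} holds with $\Cl_{j+1}$ in place of $\Cl_j$ for all
$j\ge1$. In particular $|\Cl_2|=(2+o(1))\vep^{-2}\log(\vep^3V)$ whp.
\end{theorem}

The maximal diameter of a subcritical cluster is $(1+o(1))\vep^{-1}L$ whp
\cite[Theorem~1.3]{HN}. It was predicted there that $\Cl_1$ is shorter than this
by a factor of order $\sqrt L$. This is also correct.

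\begin{theorem}\label{t:diam}
Consider percolation on $Q_m$ and assume \eqref{e:regime}. Fix $j\ge1$ if
$p<p_c$, and $j\ge2$ if $p>p_c$. For every sequence $\omega\to\infty$,
\[
\omega^{-1}\vep^{-1}\sqrt L\le\diam(\Cl_j)\le\omega\,\vep^{-1}\sqrt L
\qquad\text{whp}.
\]
\end{theorem}

\subsection{About the proofs}
We explore a cluster one edge at a time and compare $\P_p$ with $\P_{p_c}$. The
likelihood ratio is $\exp(-\delta(|\Cl|-1)+\gamma M)$, where $|\gamma|\sim\vep$
and $M$ is the centered number of open edges found. This alone gives the constant
$2$ below the window. Such changes of measure were used for critical exponent
inequalities by Newman \cite{New}, Dewan and Muirhead \cite{DM} and Hutchcroft
\cite{Hut1}. See also \cite[Section~4]{Hut2} for near-critical tail bounds on
infinite graphs.

For the limit law we must show that $M=o(1/\vep)$ when the exploration ends, and
we need a local limit theorem at $p_c$. For random graphs this is done by
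treating the number of active vertices as a random walk \cite{Ald,NP1,Rio}. On
$Q_m$ the drift of that process is not known to the required precision, which can
be exponentially small in $m$. We use instead the conditional expectation of the
final cluster size. It is a martingale by definition, and its increments are
almost those of a random walk as long as the explored set is locally sparse. An
exponential supermartingale shows that sparseness fails with negligible
probability. The same conditional expectation, computed at a subcritical
parameter but run under a supercritical measure, drifts upwards. This excludes
supercritical clusters of intermediate size.

The bound on the increments combines an argument of Aizenman and Newman
\cite{AN} with the idea from \cite{vHN} of randomizing a long open path by a
non-backtracking walk. When $\vep$ is at least a negative power of $m$ we also
use the gap argument of Bollob\'as \cite{Bol} and the sprinkling of Ajtai,
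Koml\'os and Szemer\'edi \cite{AKS}, in a form close to \cite{BKL,Kri}. The
proof of Theorem~\ref{t:diam} uses the thin levels argument of Nachmias and Peres
\cite{NP2}.

\subsection{A general theorem}
Let $G_m$ be a finite connected transitive graph of degree $m$ with $V$ vertices,
and define $p_c$ by \eqref{e:pc}. The sequence $(G_m)$ satisfies the \emph{strong
triangle condition} if there is a constant $C$ such that
\begin{equation}\label{e:tri}
\sum_{u,w}\P_q(x\conn u)\P_q(u\conn w)\P_q(w\conn y)
\le\one_{\{x=y\}}+C\big(\chi(q)^3/V+1/m\big)
\end{equation}
for all $x,y$ and all $q\le p_c$. As in \cite{B1}, $\lambda$ is small in terms of
$C$. The hypercube satisfies \eqref{e:tri} by \cite{B2}. Our limit laws use the
geometry of $Q_m$, but the first-order subcritical asymptotics do not. The next
theorem gives the sharp constants in \cite[Theorems 1.1 and 1.6]{HN}.

\begin{theorem}\label{t:gen}
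Let $(G_m)$ satisfy \eqref{e:tri}, let $p=p_c(1-\vep)$, and assume
\eqref{e:regime}.
\begin{enumerate}
\item[(a)] There are $c,C>0$ such that for all integers $1\le k\le cV^{2/3}$,
\[
\P_p(|\Cl|\ge k)\ge ck^{-1/2}\exp\big(-\delta k-C\vep\sqrt k\big).
\]
\item[(b)] For fixed $\alpha<1$ and any integers $j=j_m\in[1,\Lambda^\alpha]$,
\[
|\Cl_j|=(2+o(1))\vep^{-2}\log(\Lambda/j)\qquad\text{whp}.
\]
\end{enumerate}
\end{theorem}

\subsection{The structure of this paper}
Section~\ref{s:pre} lists the results we quote and sets up the exploration.
Theorem~\ref{t:gen} is proved in Section~\ref{s:gen}. Section~\ref{s:mart}
contains the two estimates that are specific to the hypercube. We use them in
Section~\ref{s:tail} to prove Theorem~\ref{t:tail}, and in Section~\ref{s:gap} to
bound the supercritical $|\Cl_2|$. The limit laws follow in
Section~\ref{s:pois}, and the diameter is treated in Section~\ref{s:diam}.

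\section{Preliminaries}\label{s:pre}

The letters $c,C$ denote positive constants that may change from line to line.
Inequalities are asserted for large $m$. Our estimates hold along arbitrary
sequences of parameters satisfying their hypotheses, and so are uniform in those
parameters.

\subsection{Known estimates}
On a finite transitive graph, \cite[Proposition~5.1]{AN} gives
\begin{equation}\label{e:AN}
\P_p(|\Cl|\ge k)\le\sqrt{e/k}\,\exp\big(-k/(2\chi(p)^2)\big)
\qquad\text{for }k\ge\chi(p)^2.
\end{equation}
Under \eqref{e:regime} and \eqref{e:tri}, \cite[Theorems 1.3 and 1.5]{B1} give
$mp_c\to1$ and
\begin{equation}\label{e:crit}
\chi(p_c(1-\vep))\sim\vep^{-1},\qquad
\frac c{\sqrt k}\le\P_{p_c}(|\Cl|\ge k)\le\frac C{\sqrt k}
\quad\text{for }1\le k\le cV^{2/3}.
\end{equation}

On $Q_m$ we have $p_c=1/(m-1)+O(m^{-3})$ \cite{HS}. There is an integer
$m_0=O(m\log m)$ such that all $m_0$-step transition probabilities of the
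non-backtracking walk are at most $3/V$; see \cite[Theorem~3.5]{FH} and
\cite[Lemma~7.1]{vHN}. Since $p_c^{m_0}m(m-1)^{m_0-1}\to1$, for all $u,z$ we have
\begin{equation}\label{e:mix}
p_c^{m_0}\,\#\{\text{self-avoiding paths of length $m_0$ from $u$ to $z$}\}
\le4/V.
\end{equation}
For $p=p_c(1+\vep)$ on $Q_m$, \cite[Theorem~1.1]{vHN} states that under
\eqref{e:regime},
\begin{equation}\label{e:giant}
\chi(p)\sim4\vep^2V,\qquad\text{and whp}\quad
|\Cl_1|=(2+o(1))\vep V,\quad|\Cl_2|=o(\vep V).
\end{equation}

We also use the BK inequality \cite{BK} and Freedman's inequality \cite{Fre}. The
latter says that a martingale $Z$ with increments bounded by $b$ and predictable
quadratic variation at most $s$ satisfies
\begin{equation}\label{e:free}
\P\big(\max_i|Z_i-Z_0|\ge t\big)\le2\exp\big(-t^2/(2s+2bt)\big).
\end{equation}

\subsection{The exploration}
For a vertex set $A$, let $\P_p^A$ be percolation on the graph with $A$ deleted.
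We explore the cluster of $v\notin A$ by breadth-first search, starting from
$S_0=\{v\}$. Vertices are processed in the order in which they are found. To
process $x$ we query, one at a time, the edges from $x$ to vertices outside $A$
that have not yet been found. On $Q_m$ we do this in the order of the
coordinates.

Thus the $i$th query concerns an edge from some $x_i\in S_{i-1}$ to some
$y_i\notin S_{i-1}\cup A$. If it is open, then $\xi_i=1$ and
$S_i=S_{i-1}\cup\{y_i\}$. Otherwise $\xi_i=0$ and $S_i=S_{i-1}$. The search ends
after $N$ queries, with $S_N=\Cl(v)$. Note that $i\le m|S_i|$ for $i\le N$.

Extend $(\xi_i)$ past $N$ so that it is an i.i.d.\ Bernoulli$(p)$ sequence under
$\P_p^A$. The exploration is a deterministic function of this sequence. Put
\[
\F_i=\sigma(\xi_1,\dots,\xi_i),\qquad M_i=\sum_{t\le i}(\xi_t-p_c),\qquad
\gamma=\frac1{p_c}\log\frac{1-p_c}{1-p},
\]
and note that $|\gamma|\sim\vep$.

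\begin{lemma}\label{l:tilt}
For every stopping time $\sigma\le N$ and every $E\in\F_\sigma$,
\[
\P_p^A(E)=\E_{p_c}^A\big[\exp\big(-\delta(|S_\sigma|-1)+\gamma M_\sigma\big);E\big].
\]
\end{lemma}
\begin{proof}
With $s=|S_\sigma|-1$, the likelihood ratio is
$(p/p_c)^s((1-p)/(1-p_c))^{\sigma-s}$. Substitute $\sigma=(s-M_\sigma)/p_c$.
\end{proof}

For $z>0$ let $\nu(z)=\min\{i:M_i\le-z\}$ and $J(z)=\xi_1+\dots+\xi_{\nu(z)}$.

\begin{lemma}\label{l:walk}
Let $z>0$ and let $n\ge1$ be an integer.
\begin{enumerate}
\item[(a)] $\P_{p_c}(J(z)\ge n)\le C(z+1)/\sqrt n$.
\item[(b)] The integral $\int_z^{z+1}\P_{p_c}(J(u)=n)\,du$ is at most $2/n$. If
$z\to\infty$ and $z^2/n\to0$, then it equals $(1+o(1))(2\pi)^{-1/2}zn^{-3/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\sigma$ be the exit time of $M$ from $(-z,\sqrt n)$. The variable
$M_\sigma$ has mean zero and lies in $[-z-1,\sqrt n+1]$. So $M$ exits upwards
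with probability at most $(z+1)/\sqrt n$. The expected number of ones up to time
$\sigma$ is $p_c\E\sigma=\E M_\sigma^2/(1-p_c)\le2(z+1)(\sqrt n+1)$. Apply
Markov's inequality.

(b) We use a cyclic shift argument, as in Spitzer \cite{Spi}. Put $u_i=p_ci-n$.
The event $\{\nu(u)=i,J(u)=n\}$ forces $M_i=-u_i$ and $u_i-p_c<u\le u_i$. The set
of $u>0$ with $\nu(u)=i$ has length $(\min_{0\le t<i}M_t-M_i)^+$.

Suppose that $M_i=-u_i<0$, and extend $\xi_1,\dots,\xi_i$ periodically in both
directions. The running minimum of the resulting walk drops by $u_i$ in each
period. Its drop at time $t$ is $(\min_{t-i\le s<t}M_s-M_t)^+$, which is the
above length for one cyclic shift. Hence the lengths for the $i$ shifts add up to
$u_i$, and
\[
\int_0^\infty\P_{p_c}(\nu(u)=i,J(u)=n)\,du
=\frac{u_i}{i}\,\P(\mathrm{Bin}(i,p_c)=n).
\]
At most $p_c^{-1}+2$ of the intervals $(u_i-p_c,u_i]$ meet $[z,z+1]$, and at
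least $p_c^{-1}-2$ lie inside it. The binomial probabilities increase from $n$
to $\lfloor n+u_i\rfloor$, so $u_i\P(\mathrm{Bin}(i,p_c)=n)\le1$. Each term is
therefore at most $1/i\le p_c/n$, which gives the first claim. If $z\to\infty$
and $z^2/n\to0$, then Stirling's formula shows that each term is
$(1+o(1))(zp_c/n)(2\pi n)^{-1/2}$.
\end{proof}

\section{First-order asymptotics: proof of Theorem \ref{t:gen}}\label{s:gen}

(a) Let $\sigma$ be the first time that $|S_i|=k$ or $i=N$. By \eqref{e:crit},
\[
\E_{p_c}M_\sigma^2\le p_c\E_{p_c}\sigma\le\E_{p_c}\min(|\Cl|,k)\le C\sqrt k.
\]
Since $\P_{p_c}(|\Cl|\ge k)\ge c/\sqrt k$, it follows that
$\E_{p_c}[\,|M_\sigma|\mid|\Cl|\ge k]\le C\sqrt k$. Lemma~\ref{l:tilt} and
Jensen's inequality now give the bound.

\smallskip
(b) Fix $s\in(0,1)$. Put $\ell=\log(\Lambda/j)\in[(1-\alpha)L,L]$ and
$k_\pm=\lceil2(1\pm s)\vep^{-2}\ell\rceil$. Let $Z_\pm$ count the vertices in
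clusters of size at least $k_\pm$. By \eqref{e:AN} and \eqref{e:crit},
\[
\P_p(|\Cl_j|\ge k_+)\le\frac{\E_pZ_+}{jk_+}
\le\frac{C\Lambda}{j}e^{-(1+s-o(1))\ell}\to0.
\]
In particular $|\Cl_1|\le k^*:=\lceil3\vep^{-2}L\rceil$ whp.

Part (a) gives $\E_pZ_-\ge j\vep^{-2}e^{(s-o(1))\ell}\gg jk^*$. Two distinct
clusters are disjoint witnesses for being large, so the BK inequality and
\eqref{e:AN} give
\[
\mathrm{Var}_p\,Z_-\le V\E_p\big[|\Cl|;|\Cl|\ge k_-\big]
\le k^*\E_pZ_-+V\sum_{k>k^*}\P_p(|\Cl|\ge k)
\le k^*\E_pZ_-+\vep^{-4}.
\]
This is $o((\E_pZ_-)^2)$, so $Z_-\ge jk^*$ whp. Together with $|\Cl_1|\le k^*$,
this shows that at least $j$ clusters have size at least $k_-$.\qed

\section{Sparse sets and the cluster size martingale}\label{s:mart}

From now on the graph is $Q_m$. Let $B(y,j)$ be the Hamming ball of radius $j$
about $y$, let $\deg_S(y)$ be the number of neighbors of $y$ in $S$, and let $D$
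be the transition matrix of simple random walk. For all $x,z$,
\begin{equation}\label{e:srw}
D^t(x,z)\le(s/m)^s\ \text{ if }t\ge2s,\qquad
D^t(x,z)\le2V^{-1}(1+e^{-2t/m})^m.
\end{equation}
For the first bound, note that $D^t(x,z)\le D^{2s}(0,0)$. The steps of a closed
walk can be matched in pairs that flip the same coordinate, and there are
$(2s-1)!!\le s^s$ matchings. The second bound holds because $D$ has eigenvalues
$1-2l/m$ with multiplicities $\binom ml$.

Put $\Gr=\sum_{t=0}^{m_0-1}(1+2/m)^tD^t$. Since $m_0=O(m\log m)$, the row sums of
$\Gr$ are at most $m^{a_0}$ for some fixed integer $a_0\ge1$. Let $r=4a_0+4$. We
call a set $S$ \emph{$\beta$-sparse} if
\[
|S\cap B(y,r)|\le\beta m\qquad\text{for all }y\in Q_m.
\]

\subsection{The explored set is sparse}
We first construct a barrier function.

\begin{lemma}\label{l:barrier}
For each fixed $j\ge1$ there is a constant $C_j$ with the following property. Let
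$pm\to1$, $1\le K\le\sqrt m$ and $T=B(y,j)$. Then there are
$\psi:Q_m\setminus T\to[0,C_jK/m]$ and $0<\kappa\le V^{-0.9}$ such that every
extension of $\psi$ to $T$ with values in $[0,K]$ satisfies
\[
pm\,D\psi(z)\le\log(1+\psi(z))+\kappa\qquad\text{for }z\notin T.
\]
If $K$ is fixed and $pm\le1+3/m$, we may take $\kappa\le m^a/V$ with $a=a(j,K)$.
\end{lemma}
\begin{proof}
Let $n\le m^2$, let $b\ge1$ satisfy $b\to1$ and $b^n=e^{o(m)}$, and put
$\phi=\sum_{t=0}^{n-1}b^tD^t\one_T$. We claim that $\phi\le C_j/m$ off $T$, with
$C_j$ depending only on $j$.

A walk from outside $T$ can enter $T$ only by stepping inwards from distance
$j+1$. So $D^t\one_T\le t(j+1)/m$ off $T$, which handles the terms $t<2j+4$. For
$2j+4\le t\le m/2$ put $s=\lfloor t/2\rfloor$. By \eqref{e:srw} the term is at
most $b|T|(b^2s/m)^s$. This decreases in $s$ for $s\le m/4$, and $|T|\le2m^j$, so
each such term is $O(m^{-2})$. The terms $t>m/2$ add up to at most
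$nb^n|T|4^{-\lfloor m/4\rfloor}$. This proves the claim.

Now take $b=\max(pm,1)(1+C_jK/m)$. Take $n=2m$ in general, and
$n=\lceil m\log m\rceil$ for the last assertion. Set $\psi=K\phi$ off $T$ and
$\kappa=Kb^n|T|\max_{x,z}D^n(x,z)$. By \eqref{e:srw}, in the first case
$\kappa\le e^{o(m)}(1+e^{-4})^m/V\le V^{-0.9}$, and in the second
$\kappa\le m^{O(1)}/V$.

Since $\phi\ge1$ on $T$, every extension satisfies $\psi\le K\phi$. Off $T$ we
have $bD(K\phi)\le K\phi+\kappa$. Hence, off $T$,
\[
pm\,D\psi\le\frac{\psi+\kappa}{1+C_jK/m}\le\frac\psi{1+\psi}+\kappa
\le\log(1+\psi)+\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:sparse}
Fix $\beta>0$ and $d\ge3$, and let $pm\to1$. For large $m$, all $A$ and all
$v\notin A$, each of the following holds with $\P_p^A$-probability at least
$1-V^{-d}$.
\begin{enumerate}
\item[(a)] Every $S_i$ with $|S_i|\le V^{0.9}$ is $\beta$-sparse. If
$pm\le1+3/m$, we may replace $V^{0.9}$ by $V/m^a$, where $a=a(\beta,d)$.
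\item[(b)] If $|S_i|\le V^{0.9}$ and $y\notin S_i$, then
$\deg_{S_i}(y)\le4dm/\log m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=B(y,j)$, and suppose that $\theta>0$ and $\psi:Q_m\to[0,K]$ satisfy
\begin{equation}\label{e:super}
\theta\one_T(z)-\kappa+pm\,D\psi(z)\le\log(1+\psi(z))\qquad\text{for all }z.
\end{equation}
Put
\[
\Psi_i=\theta|S_i\cap T|-\kappa|S_i|+p\sum_{(x,z)}\psi(z),
\]
where the sum runs over the unqueried edges with $x\in S_i$ and
$z\notin S_i\cup A$. By \eqref{e:super} we have $\Psi_0\le\log(1+K)$ and
\[
\Psi_i-\Psi_{i-1}\le-p\psi(y_i)+\xi_i\log(1+\psi(y_i)).
\]
Since $e^{-p\psi}(1+p\psi)\le1$, the process $e^{\Psi_i}$ is a supermartingale.
The maximal inequality gives
\begin{equation}\label{e:max}
\P_p^A\big(\exists i:\ |S_i|\le1/\kappa,\ |S_i\cap T|\ge u\big)
\le(1+K)e^{1-\theta u}.
\end{equation}

(a) Take $j=r$ and $\theta=d/\beta$. Define constants $K_{r+1}=1$ and
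$K_l=\exp(\theta+2K_{l+1}+1)$ for $0\le l\le r$. Apply Lemma~\ref{l:barrier} with
$K=K_0$, and set $\psi=K_l$ at distance $l\le r$ from $y$. At such a vertex
\[
pm\,D\psi\le2(K_{l+1}+rK/m)\le2K_{l+1}+1,
\]
so \eqref{e:super} holds everywhere. Sum \eqref{e:max} over $y$, with
$u=\beta m$.

(b) Take $j=1$, $K=\sqrt m$ and $\theta=\frac12\log m-1$. Set $\psi(y)=0$, and
$\psi=K$ on the neighbors of $y$. At these neighbors
$pm\,D\psi\le2C_1K/m\le1$, so \eqref{e:super} holds for all $z\ne y$. Therefore
$e^{\Psi_i}\one_{\{y\notin S_i\}}$ is a supermartingale, and \eqref{e:max} holds
with the extra condition $y\notin S_i$. Sum over $y$, with $u=4dm/\log m$.
\end{proof}

\subsection{The martingale and its increments}
Fix a reference parameter $q\in(0,p_c]$, write $\chi=\chi(q)$, and define
\begin{equation}\label{e:X}
X_i=\chi^{-1}\,\E_q^A\big[|\Cl(v)|\bigm|\F_i\big].
\end{equation}
This is a deterministic function of $\xi_1,\dots,\xi_i$, so we may study it under
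any $\P_p^A$. It detects the end of the exploration:
\begin{equation}\label{e:end}
X_i>|S_i|/\chi\quad\text{for }i<N,\qquad X_N=|S_N|/\chi.
\end{equation}

\begin{lemma}\label{l:incr}
We have $1-\sum_{z\in A}\P_q(v\conn z)\le X_0\le1$. For $1\le i\le N$,
\[
X_i-X_{i-1}=(\xi_i-q)(1-\eta_i),
\]
where $\eta_i\in[0,1]$ is $\F_{i-1}$-measurable. There is a constant $C_*$ such
that, whenever $W=A\cup S_{i-1}$ is $1$-sparse,
\begin{equation}\label{e:eta}
\eta_i\le\frac{C_*\deg_W(y_i)}{m}
+\frac{4(\chi+m^{a_0})(\chi X_{i-1}+|A|)}{V}.
\end{equation}
\end{lemma}
\begin{proof}
For a vertex set $F$ let $\chi^F(y)=\E_q^F|\Cl(y)|$, with $\chi^F(y)=0$ for
$y\in F$. If $y$ is connected to $u$, but not by a path avoiding $F$, then
$y\conn z$ and $z\conn u$ occur disjointly for some $z\in F$. By the BK
inequality,
\begin{equation}\label{e:off}
0\le1-\chi^F(y)/\chi\le\sum_{z\in F}\P_q(y\conn z).
\end{equation}
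This gives the bounds on $X_0$.

Write $y=y_i$. Let $\mathcal K$ be the cluster of $v$ under $\P_q^A$ conditioned
on $\F_{i-1}$ and on $\xi_i=0$. Opening the $i$th edge adds to $\mathcal K$ the
cluster of $y$ in $Q_m\setminus(\mathcal K\cup A)$. Given $\mathcal K$, the edges
of that graph are independently open with probability $q$. So the increment has
the stated form, with $1-\eta_i=\E[\chi^{\mathcal K\cup A}(y)]/\chi$. Put
$f(z)=\P(z\in\mathcal K\cup A)$ and $\|f\|=\sum_zf(z)$. By \eqref{e:off} and
monotonicity,
\[
\eta_i\le\sum_z\P_q(y\conn z)f(z),\qquad\|f\|\le\chi X_{i-1}+|A|.
\]

If $z\in\mathcal K\setminus S_{i-1}$, then a self-avoiding open path of unqueried
edges leads from $S_{i-1}$ to $z$. Since $qm\le1+2/m$, the paths of length less
than $m_0$ contribute at most $\Gr\one_W(z)$ to $f(z)$. For any other path, let
$u$ be the vertex $m_0$ steps before $z$. The event $u\in\mathcal K$ occurs
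disjointly from the last $m_0$ edges being open. By the BK inequality and
\eqref{e:mix}, these paths contribute at most $4\|f\|/V$. The same argument
applies to paths from $y$, so for all $z$,
\[
f(z)\le\Gr\one_W(z)+4\|f\|/V,\qquad\P_q(y\conn z)\le\Gr(y,z)+4\chi/V.
\]
Using the second bound and then the first,
\[
\eta_i\le\Gr f(y)+4\chi\|f\|/V\le\Gr^2\one_W(y)+4(\chi+m^{a_0})\|f\|/V.
\]

Write $\Gr^2=\sum_tc_tD^t$. Then $\sum_tc_t\le m^{2a_0}$, and $c_t\le C$ for
$t<r$. For $t\ge r$, sparseness and \eqref{e:srw} give
\[
D^t\one_W(y)\le\max_xD^r\one_W(x)\le m\,(r/2m)^{r/2}\le Cm^{-2a_0-1}.
\]
By symmetry $D^t(y,z)\le1/\binom ml$ when $z$ is at distance $l$ from $y$. As
$y\notin W$, for $t<r$ we get $D^t\one_W(y)\le\deg_W(y)/m+m/\binom m2$. Finally
$\deg_W(y)\ge1$ because $x_i\in W$. Hence $\Gr^2\one_W(y)\le C_*\deg_W(y)/m$.
\end{proof}

\section{The cluster tail: proof of Theorem \ref{t:tail}}\label{s:tail}

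In this section $k$ is an integer, and
\[
H=\vep^{-1},\qquad\ell=\vep^2k\to\infty,\qquad\ell=O(L),\qquad
\Pi=H^2k^{-3/2}=\vep\ell^{-3/2}.
\]
We take $q=p_c$ in \eqref{e:X}, so that $\chi=\lambda V^{1/3}$.

Fix $d\ge3$ with $V^{-d}\le\vep e^{-2\ell}$. Let $\beta_m\to0$ so slowly that
the first statement of Lemma~\ref{l:sparse}(a) holds with $\beta=\beta_m$, both
at $p$ and at $p_c$. Call $S$ \emph{thin} if it is $\beta_m$-sparse and
$\deg_S(y)\le4dm/\log m$ for all $y\notin S$. Under both $\P_p^A$ and
$\P_{p_c}^A$,
\begin{equation}\label{e:thin}
\P\big(\text{some $S_i$ with $|S_i|\le3k$ is not thin}\big)
\le2V^{-d}\le2\vep e^{-2\ell}.
\end{equation}
We prove the tail formula with a few clusters deleted, because
Section~\ref{s:pois} needs it in that form.

\begin{proposition}\label{p:tail}
Let $A$ be a union of $O(1)$ thin sets with $|A|=O(k)$. Let $v\notin A$ and
$k'\in[k,2k]$. Then
\[
\P_p^A(k\le|\Cl(v)|\le k')
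=\sqrt{2/\pi}\;\Pi\,X_0\big(e^{-\delta k}-e^{-\delta k'}\big)
+o\big(\Pi e^{-\delta k}\big).
\]
\end{proposition}

Theorem~\ref{t:tail} is the case $A=\emptyset$, $k'=2k$. For its last sentence,
note that \eqref{e:AN} and \eqref{e:crit} give
$\P_p(|\Cl|\ge2k)\le\vep e^{-(1-o(1))\ell}$ when $p<p_c$, whereas
$\delta k\sim\ell/2$.

For the rest of this section, $\P$ and $\E$ stand for $\P_{p_c}^A$ and
$\E_{p_c}^A$.

\subsection{Comparison with a random walk}
Let $\zeta$ be the first time $i$ at which
\[
i=N,\quad\text{or}\quad|S_i|=3k,\quad\text{or}\quad S_i\text{ is not thin},
\quad\text{or}\quad X_i>100H\ell.
\]
By Lemma~\ref{l:incr}, for $i\le N$,
\begin{equation}\label{e:dec}
X_i=X_0+M_i-R_i,\qquad R_i:=\sum_{t\le i}(\xi_t-p_c)\eta_t.
\end{equation}
Put $R^*=\max_{i\le\zeta}|R_i|$.

\begin{lemma}\label{l:qv}
Deterministically, $\eta_i=O(1/\log\ell)$ for $i\le\zeta$, and
\[
\sum_{i\le\zeta}p_c\eta_i^2\le|S_\zeta|\cdot o\Big(\frac1{\ell\log\ell}\Big).
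\]
\end{lemma}
\begin{proof}
Let $i\le\zeta$. The set $W=A\cup S_{i-1}$ is $O(\beta_m)$-sparse, and
$n_i:=\deg_W(y_i)=O(m/\log m)$. The last term in \eqref{e:eta} is
$O(\chi(\chi H\ell+k)/V)=O(\ell\Lambda^{-1/3})$. This is $o(1/\ell)$, since
$\ell=O(\log\Lambda)$. Thus $\eta_i\le C_*n_i/m+o(1/\ell)$, and the first claim
follows from $\ell=O(m)$.

Now fix $x$ and sum over the at most $m$ steps $i\le\zeta$ with $x_i=x$. A vertex
at distance two from $x$ has two common neighbors with $x$, so
\[
\sum(n_i-1)\le2\,|(A\cup S_{\zeta-1})\cap B(x,2)|=o(m).
\]
Therefore $\sum n_i^2\le m+(1+\max n_i)\sum(n_i-1)=o(m^2/\log m)$. These steps
contribute $o(1/(m\log m))+o(\ell^{-2})=o(1/(\ell\log\ell))$ to
$\sum p_c\eta_i^2$. Sum over $x\in S_\zeta$.
\end{proof}

Let $\tau$ be the first time at which $X_i\ge H$ or $i=\zeta$, and let
$\mathcal U=\{X_\tau\ge H\}$.

\begin{lemma}\label{l:start}
We have $\P(\mathcal U)\le\vep$ and $\P(\mathcal U)=(X_0+o(1))\vep$. Moreover,
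\[
\E|S_\zeta|\le CH\ell,\qquad\P\big(|S_\tau|\ge3H^2\ell^{0.9}\big)=o(\Pi).
\]
\end{lemma}
\begin{proof}
Up to time $\tau$ the martingale $X$ stays in $[0,H+1]$, and its increments have
conditional variance at least $p_c/2$. So for a stopping time $\sigma\le\tau$,
\[
\E\big[|S_\tau|-|S_\sigma|\bigm|\F_\sigma\big]=p_c\E[\tau-\sigma\mid\F_\sigma]
\le2\E[X_\tau^2\mid\F_\sigma]\le2(H+1)X_\sigma.
\]
This is at most $CH^2$, and for $\sigma=0$ it gives $\E|S_\tau|\le CH$. Put
$s=\lceil H^2\ell^{0.9}\rceil$. Applying Markov's inequality at time $0$, and
again when $|S_i|$ reaches $s$, we get
\[
\P(|S_\tau|\ge2s)\le(CH/s)(CH^2/s)\le C\vep\ell^{-1.8}=o(\Pi).
\]

Next, $X_0=\E X_\tau$, and $X_\tau\in[H,H+1]$ on $\mathcal U$. Off $\mathcal U$
we have $X_\tau<H$, and either $\tau=N$, or $|S_\tau|=3k$, or $S_\tau$ is not
thin. By \eqref{e:end} and \eqref{e:thin},
\[
\E[X_\tau;\mathcal U^c]\le\frac{\E|S_\tau|}{\chi}+\frac{H\,\E|S_\tau|}{3k}
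+2e^{-2\ell}=o(1).
\]
This proves both claims on $\P(\mathcal U)$. Finally,
$|S_\zeta|\le|S_\tau|+3k\one_{\mathcal U}$.
\end{proof}

\begin{lemma}\label{l:bad}
There is $\rho=o(H)$, with $\rho\ge3(1+3k/\chi)$, such that the event
\[
\Bad=\{R^*\ge\rho/3\}\cup\{S_\zeta\text{ is not thin}\}\cup\{X_\zeta>100H\ell\}
\]
satisfies $\P(\Bad)=o(\Pi)$ and
$\P_p^A(\Bad,\ k\le|\Cl|\le2k)=o(\Pi e^{-\delta k})$.
\end{lemma}
\begin{proof}
By Lemmas \ref{l:qv} and \ref{l:start} we have $\E R_\zeta^2\le H$, so
$\P(R^*\ge t)\le H/t^2$. The quadratic variation of $R$ up to $\zeta$ is
$o(H^2/\log\ell)$, and its increments are $O(1/\log\ell)$. Apply \eqref{e:free}
from the first time that $|R_i|\ge t$. For $t=uH\ge1$ this gives
\[
\P(R^*\ge3uH)\le\frac{2\vep}{u^2}\exp\Big(-\frac{u^2\log\ell}{o(1)+Cu\vep}\Big).
\]
Fix $s>0$. For $u\ge s/3$ the exponential is at most $\ell^{-\omega u}$, where
$\omega\to\infty$ does not depend on $u$. Summing over the multiples $u$ of
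$s/3$, we get
\begin{equation}\label{e:R}
\E\big[e^{4\vep R^*};R^*\ge sH\big]=o(\Pi).
\end{equation}
Hence \eqref{e:R} also holds when $s\to0$ slowly enough. As $1+3k/\chi=o(H)$, we
may choose such an $s$ with $sH\ge1+3k/\chi$. Put $\rho=3sH$.

The event $E=\{X_\zeta>100H\ell\}$ implies $\mathcal U$ and
$X_\zeta-X_\tau\ge99H\ell$. The quadratic variation of $X$ up to $\zeta$ is at
most $p_c\zeta\le4k$, so \eqref{e:free} gives $\P(E)\le2\vep e^{-900\ell}$.
Together with \eqref{e:thin} and \eqref{e:R}, this proves $\P(\Bad)=o(\Pi)$.

By \eqref{e:dec} we have $|M_\zeta|\le100H\ell+1+R^*$. Lemma~\ref{l:tilt}, the
Cauchy--Schwarz inequality and \eqref{e:R} give
\[
\P_p^A(E)\le Ce^{200\ell}\,\E[e^{2\vep R^*};E]
\le Ce^{200\ell}\Big(\P(E)+\sqrt{\vep\P(E)}\Big)\le C\vep e^{-250\ell}.
\]
This bound and \eqref{e:thin} are both $o(\Pi e^{-\delta k})$. On the remaining
part of $\Bad\cap\{k\le|\Cl|\le2k\}$ we have $\zeta=N$, $R^*\ge\rho/3$ and
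$|M_N|\le\rho/3+R^*$. By Lemma~\ref{l:tilt} and \eqref{e:R}, its
$\P_p^A$-probability is $o(\Pi e^{-\delta k})$ too.
\end{proof}

On $\Bad^c\cap\{|\Cl|<3k\}$ we have $\zeta=N$ and $|M_N|\le\rho$. So on this
event Lemma~\ref{l:tilt} reads
\begin{equation}\label{e:ratio}
\frac{d\P_p^A}{d\P_{p_c}^A}\Big|_{\F_N}=(1+o(1))\,e^{-\delta|\Cl|}.
\end{equation}

\subsection{A local limit theorem at $p_c$}

\begin{lemma}\label{l:llt}
Fix $h>0$. For $n\in[k,2k]$ and $I=[n,n+hH^2)$,
\[
\P(|\Cl|\in I)=(X_0+o(1))(2\pi)^{-1/2}n^{-3/2}hH^2.
\]
\end{lemma}
\begin{proof}
Let $\mathcal V=\mathcal U\cap\{|S_\tau|<3H^2\ell^{0.9}\}\in\F_\tau$. On
$\Bad^c\cap\mathcal U^c\cap\{|\Cl|\ge k\}$ we have $|S_\tau|\ge k$. So Lemmas
\ref{l:start} and \ref{l:bad} give $\P(\mathcal V)=(X_0+o(1))\vep$ and
\[
\P(|\Cl|\in I)=\P(E)+o(\Pi),\qquad
E:=\{|\Cl|\in I\}\cap\mathcal V\cap\Bad^c\in\F_N.
\]
Define
\[
\tilde\nu(z)=\min\{i\ge\tau:M_i-M_\tau\le-z\},\qquad
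\tilde J(z)=1+\sum_{i\le\tilde\nu(z)}\xi_i.
\]
Given $\F_\tau$, the variable $\tilde J(z)-|S_\tau|$ has the law of $J(z)$, and
$|S_\tau|=o(k)$ on $\mathcal V$. Let $I^\pm=[n,n+hH^2\pm\rho H)$. For any
$z_0\sim H$, Lemma~\ref{l:walk}(b) gives
\begin{equation}\label{e:avg}
\int_{z_0}^{z_0+1}\P\big(\mathcal V,\ \tilde J(z)\in I^\pm\big)\,dz
=(X_0+o(1))(2\pi)^{-1/2}n^{-3/2}hH^2.
\end{equation}
By Lemma~\ref{l:walk}(a), and since $\rho=o(H)$,
\begin{equation}\label{e:quick}
\P\big(J(2\rho+1)\le\rho H\big)\to1.
\end{equation}
By \eqref{e:dec}, on $\mathcal V\cap\Bad^c$,
\begin{equation}\label{e:close}
\big|X_i-|S_i|/\chi-(H+M_i-M_\tau)\big|\le\rho\qquad\text{for }\tau\le i\le\zeta.
\end{equation}

\emph{Upper bound.} Let $z\in[H+\rho,H+\rho+1]$. On $E$ we have $\zeta=N$. By
\eqref{e:end} and \eqref{e:close}, on $E$ we also have $\tilde\nu(z)\ge N$ and
$M_N-M_\tau\le-z+2\rho+1$. Apply the strong Markov property at $N$ together with
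\eqref{e:quick}. Given $E$, with probability $1-o(1)$ we get
$0\le\tilde J(z)-|\Cl|\le\rho H$. Hence
\[
(1-o(1))\P(E)\le\P\big(\mathcal V,\ \tilde J(z)\in I^+\big).
\]
Integrate over $z$ and use \eqref{e:avg}.

\emph{Lower bound.} Let $z\in[H-\rho-1,H-\rho]$. Let $E'$ be the event that
$\mathcal V$ occurs and that both $\tilde J(z)$ and $\tilde J(H+\rho)$ lie in
$I$. By the strong Markov property at $\tilde\nu(z)$ and \eqref{e:quick},
\[
\P(E')\ge(1-o(1))\P\big(\mathcal V,\ \tilde J(z)\in I^-\big).
\]
On $E'\cap\Bad^c$, \eqref{e:end} and \eqref{e:close} force
$\zeta\le\tilde\nu(H+\rho)$. Thus $|S_\zeta|\le\tilde J(H+\rho)<3k$, and so
$\zeta=N$. Now \eqref{e:close} at $i=N$ gives $\tilde\nu(z)\le N$. Therefore
$\tilde J(z)\le|\Cl|\le\tilde J(H+\rho)$, and $|\Cl|\in I$. It follows that
$\P(|\Cl|\in I)\ge\P(E')-o(\Pi)$. Integrate over $z$ and use \eqref{e:avg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:tail}]
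By Lemma~\ref{l:bad} and \eqref{e:ratio},
\[
\P_p^A(k\le|\Cl|\le k')
=(1+o(1))\,\E\big[e^{-\delta|\Cl|};k\le|\Cl|\le k'\big]+o(\Pi e^{-\delta k}).
\]
Fix $h\in(0,1)$, and cut $[k,k']$ into intervals of length $hH^2$ and a shorter
remainder. On each of them $e^{-\delta|\Cl|}$ varies by a factor $1+O(h)$. By
Lemma~\ref{l:llt} the expectation equals
\[
\frac{X_0}{\sqrt{2\pi}}\int_k^{k'}t^{-3/2}e^{-\delta t}\,dt
+(O(h)+o(1))\,\Pi e^{-\delta k}.
\]
Since $\delta k\to\infty$, we may replace $t^{-3/2}$ by $k^{-3/2}$. Finally use
$\delta^{-1}\sim2H^2$ and let $h\to0$.
\end{proof}

\section{The second largest supercritical cluster}\label{s:gap}

In this section $p=p_c(1+\vep)$. Our goal is the following bound.

\begin{proposition}\label{p:second}
Let $k_0=\lceil300\vep^{-2}L\rceil$. Then $|\Cl_2|<k_0$ whp.
\end{proposition}

\subsection{Clusters of intermediate size}

\begin{lemma}\label{l:gap}
There are constants $a,C$ such that the following holds. Let $K=\vep V/2500$ if
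$\vep\le m^{-a}$, and $K=V^{0.8}$ otherwise. For $\vep^{-2}\le k\le K$,
\[
\P_p(k\le|\Cl|\le K)\le Ce^{-\vep^2k/12}\,\P_p(|\Cl|>K)+CV^{-5}.
\]
\end{lemma}
\begin{proof}
Take $A=\emptyset$, and choose $q$ in \eqref{e:X} so that $\chi=\chi(q)=12/\vep$.
Then $q\le p_c$, because $\Lambda\to\infty$. Fix $\beta\le1$ with
$C_*\beta\le0.05$. Let $a\ge a_0+1$ be at least the constant $a(\beta,5)$ of
Lemma~\ref{l:sparse}(a).

Let $\sigma$ be the first time at which $i=N$, or $\chi X_i>2K$, or $S_i$ is not
$\beta$-sparse. By \eqref{e:end} we have $|S_\sigma|\le2K+1$. So in both ranges
of $\vep$, Lemma~\ref{l:sparse}(a) shows that $S_\sigma$ is $\beta$-sparse with
probability at least $1-V^{-5}$. For $i\le\sigma$, \eqref{e:eta} gives
\[
\eta_i\le0.05+8(\chi+m^{a_0})K/V\le0.1.
\]

Let $w\in[0,1]$ and $0\le\mu\le\vep w$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
and $p-q\ge p\vep/(1+\vep)$,
\[
\log\E_pe^{-\vep w(\xi_1-q)+\mu\xi_1}
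\le\vep wq+p\big(\mu-\vep w+\vep^2w^2/2\big)\le p\,(\mu-0.4\,\vep^2w).
\]
We apply this with $w=1-\eta_i$. Taking $\mu=0$ shows that $e^{-\vep X_i}$ is a
$\P_p$-supermartingale. Taking $\mu=\vep^2/3$ shows that
$\exp(-\vep X_i+\vep^2|S_i|/3)$ is one up to time $\sigma$.

The second process starts below $1$ and equals $e^{\vep^2|\Cl|/4}$ at time $N$.
Hence $\E_p[e^{\vep^2|\Cl|/4}-1;\sigma=N]\le\P_p(\sigma<N)$. With
$E=\{\chi X_\sigma>2K\}$, we get
\[
\P_p(\sigma=N,\ |\Cl|\ge k)\le Ce^{-\vep^2k/4}\big(\P_p(E)+V^{-5}\big).
\]
On $E$, the first supermartingale gives
$\P_p(|\Cl|\le K\mid\F_\sigma)\le e^{-\vep K/\chi}=e^{-\vep^2K/12}$. Therefore
\[
\P_p(\sigma<N,\ |\Cl|\le K)\le e^{-\vep^2K/12}\,\P_p(E)+V^{-5}.
\]
Since $\vep^2K\to\infty$, it also follows that $\P_p(E)\le2\P_p(|\Cl|>K)$. Add
the last two displays.
\end{proof}

\subsection{Proof of Proposition \ref{p:second}}
Suppose first that $\vep\le m^{-a}$. By \eqref{e:giant} we have $|\Cl_2|\le K$
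whp, and $\P_p(|\Cl|>K)\le\chi(p)/K=O(\vep)$. By Lemma~\ref{l:gap}, the expected
number of clusters with size in $[k_0,K]$ is at most
$C(V/k_0)(\vep\Lambda^{-25}+V^{-5})=o(1)$. This settles the first case.

Now suppose that $\vep>m^{-a}$, so that $L\sim\log V$ and $k_0\le m^{O(1)}$. Put
$p_1=p_c(1+\vep/2)$. Couple all parameters by means of independent uniform edge
labels. Call a cluster \emph{large} if it has at least $k_0$ vertices.

\smallskip
\emph{Step 1. Whp every large $p_1$-cluster has more than $V^{0.8}$ vertices, and
every large $p$-cluster contains a large $p_1$-cluster.}
Lemma~\ref{l:gap} gives $\P_{p'}(k_0\le|\Cl|\le V^{0.8})\le CV^{-5}$, uniformly
in $p'\in[p_1,p]$. Take a union bound over all vertices and over a grid of
$O(V^3)$ values of $p'$ with mesh at most $V^{-3}$. Whp no two labels are within
$V^{-3}$ of each other, and then every configuration in the process occurs at a
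grid point. So whp there is no cluster with size in $[k_0,V^{0.8}]$ at any
$p'\in[p_1,p]$. A large cluster created from two clusters that are not large
would have size in $[k_0,2k_0]$, so this never happens.

\smallskip
\emph{Step 2. For some constant $j$, whp every ball $B(y,j)$ meets a large
$p_1$-cluster.}
Put $n=\lceil8m/\vep\rceil$, and fix $j$ so that $T=B(y,j)$ has at least
$4nk_0^2/\vep$ vertices. Let $S(x)$ be the set of the first $\min(k_0,|\Cl(x)|)$
vertices found by the exploration from $x$ in $Q_m$. By \eqref{e:giant} at $p_1$
we have $\P_{p_1}(|S(x)|=k_0)\ge\vep/2$. By translation invariance,
$\sum_x\P_{p_1}(z\in S(x))\le k_0$ for each $z$.

Let $|F|\le nk_0$. Averaging over $x\in T$, we find $x\in T\setminus F$ with
\[
\P_{p_1}^F(|\Cl(x)|\ge k_0)
\ge\P_{p_1}\big(|S(x)|=k_0,\ S(x)\cap F=\emptyset\big)
\ge\frac\vep2-\frac{k_0|F|}{|T|}\ge\frac\vep4.
\]
Starting from $F=\emptyset$, reveal the cluster of such an $x$. If it is not
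large, add it to $F$ and repeat. The probability of $n$ failures is at most
$(1-\vep/4)^n\le e^{-2m}$. Sum over $y$.

\smallskip
\emph{Step 3. Whp all large $p_1$-clusters lie in one $p$-cluster.}
Condition on a $p_1$-configuration with the properties above. There are at most
$V^{0.2}$ large clusters. Split them into two nonempty classes, and give each
vertex of $Q_m$ the class of a nearest large cluster. Both parts of the resulting
partition of $Q_m$ have at least $V^{0.8}$ vertices. The edge isoperimetric
constant of $Q_m$ is $1$, so at least $V^{0.8}$ edges join the two parts.

By Step 2, each such edge yields a path of length at most $2j+1$ between clusters
of different classes, lying within bounded distance of the edge. Each of these
paths meets at most $m^{O(1)}$ others, so $V^{0.8}m^{-C}$ of them are
edge-disjoint. These are $p$-open independently, each with probability at least
$(p-p_1)^{2j+1}\ge m^{-C}$. The probability that some split is bridged by no
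$p$-open path is at most $2^{V^{0.2}}\exp(-V^{0.8}m^{-C})\to0$.

Steps 1 and 3 show that whp there is at most one large $p$-cluster.\qed

\section{The Poisson limit: proofs of Theorems \ref{t:sub} and
\ref{t:super}}\label{s:pois}

Call $\delta|\Cl|-L+\frac52\log L$ the \emph{score} of a cluster $\Cl$. Let $\mu$
be the measure on $\mathbb R$ with density $e^{-x}/(4\sqrt\pi)$. For fixed $x$ put
\[
k=k(x)=\big\lceil\delta^{-1}\big(L-\tfrac52\log L+x\big)\big\rceil.
\]
In the notation of Section~\ref{s:tail} we have $\ell\sim2L$, and
\begin{equation}\label{e:const}
\frac Vk\sqrt{2/\pi}\;\Pi e^{-\delta k}
\sim\sqrt{2/\pi}\;\Lambda\ell^{-5/2}\cdot\Lambda^{-1}L^{5/2}e^{-x}
\longrightarrow\frac{e^{-x}}{4\sqrt\pi}.
\end{equation}
We define thin sets with $d=7$, which is admissible for every fixed $x$.

Let $U$ be a bounded interval with left endpoint $x$, and let $A$ be as in
Proposition~\ref{p:tail}. By Lemma~\ref{l:incr}, the sum of $X_0$ over all
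starting points $v\notin A$ lies between $V-|A|(1+\chi)$ and $V$. Moreover
$|A|\chi=O(VL\Lambda^{-2/3})=o(V)$. A cluster with score in $U$ has $(1+o(1))k$
vertices. So Proposition~\ref{p:tail}, \eqref{e:thin} and \eqref{e:const} give,
uniformly in $A$,
\begin{equation}\label{e:mean}
\E_p^A\,\#\{\text{thin clusters with score in }U\}\longrightarrow\mu(U).
\end{equation}

Fix bounded intervals $U_1,\dots,U_n$, not necessarily distinct. Count the
$n$-tuples of distinct thin clusters whose scores lie in $U_1,\dots,U_n$
respectively. Given that $A_1,\dots,A_{n-1}$ are clusters, the rest of the
configuration has law $\P_p^A$ with $A=A_1\cup\dots\cup A_{n-1}$. By
\eqref{e:mean} and induction on $n$, the expected count tends to
$\prod_i\mu(U_i)$. These are the factorial moments of a Poisson process with
intensity $\mu$. By \eqref{e:thin}, whp every cluster with score in a given
bounded interval is thin. The method of moments therefore shows that the scores
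converge to this Poisson process on bounded intervals.

It remains to exclude high scores. If $p<p_c$, then whp no cluster has $k_0$ or
more vertices, by Theorem~\ref{t:gen}(b). If $p>p_c$, then whp $\Cl_1$ is the
only such cluster, by \eqref{e:giant} and Proposition~\ref{p:second}. Cover
$[k(x),k_0]$ by boundedly many dyadic intervals and apply Theorem~\ref{t:tail} to
each. By \eqref{e:const}, the expected number of clusters with size in this range
is at most $\mu([x,\infty))+o(1)$, which is small for large $x$.

Hence the highest scores, omitting that of $\Cl_1$ when $p>p_c$, converge jointly
to the highest points of the Poisson process. In decreasing order, these points
have the law of $(-\log(4\sqrt\pi\,\Gamma_j))_{j\ge1}$.\qed

\section{The diameter: proof of Theorem \ref{t:diam}}\label{s:diam}

By \emph{level $t$} we mean the set of vertices at distance $t$ from $v$ in the
open subgraph. We use two bounds of Kozma and Nachmias \cite{KN1,KN2}, in the
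form stated in \cite[Section~2]{HN}. At $p_c$, for $t\ge1$,
\begin{equation}\label{e:KN}
\E\,\#\{\text{vertices in levels }0,\dots,t\}\le C't,\qquad
\P(\text{level $t$ is nonempty})\le C'/t,
\end{equation}
and the second bound holds on every subgraph of $Q_m$.

Fix $x\in\mathbb R$ and $h>0$. Put $k=k(x)$ and $I=[k,k+hH^2)$, and use the
notation of Section~\ref{s:tail} with $A=\emptyset$. Let $\omega\to\infty$. Let
$\mathcal D$ be the event that $|\Cl|\in I$ and
$\diam(\Cl)\notin[\sqrt k/\omega,\omega\sqrt k]$. By Theorems \ref{t:sub} and
\ref{t:super}, it suffices to prove $(V/k)\P_p(\mathcal D)\to0$. By
Lemma~\ref{l:bad}, \eqref{e:ratio} and \eqref{e:const}, this follows from
\begin{equation}\label{e:goal}
\P(\mathcal D\cap\Bad^c)=o(\Pi)=o(k^{-1/2}/\ell).
\end{equation}
Let $\sigma_n$ be the first time that $|S_i|=n$ or $i=N$. Let $g(n)$ be the level
of the last vertex found by time $\sigma_n$. We need two estimates.

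First, if $n<k$, $E\in\F_{\sigma_n}$ and $E\subseteq\{|\Cl|\ge n\}$, then
\begin{equation}\label{e:anti}
\P(E,\ |\Cl|\in I,\ \Bad^c)\le C\,\P(E)\,H^2/(k-n).
\end{equation}
Indeed, on this event \eqref{e:close} holds with $\sigma_n$ and $X_{\sigma_n}$ in
place of $\tau$ and $H$. The argument for the upper bound in Lemma~\ref{l:llt},
with $z\in[X_{\sigma_n}+\rho,X_{\sigma_n}+\rho+1]$, bounds the left side by
\[
2\,\P(E)\,\sup_{z_0>0}\int_{z_0}^{z_0+1}
\P\big(n+J(z)\in[k,k+hH^2+\rho H)\big)\,dz.
\]
Now apply the first claim of Lemma~\ref{l:walk}(b).

Second, for all integers $n,u\ge1$ and all $t>0$,
\begin{equation}\label{e:levels}
\P\big(g(n+u)-g(n)\ge t\bigm|\F_{\sigma_n}\big)\le Ce^{-ct^2/u}.
\end{equation}
Here we follow \cite[Lemma~6.2]{NP2}. We may assume that $t$ is an integer in
$[2,u]$. On the event in question, the $t-1$ levels after $g(n)$ contain at most
$u$ vertices in total. So at least half of them have size at most $w=2u/(t-1)$.
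Consider the moment when the search is about to process such a level. By
\eqref{e:KN} on the graph with all earlier levels deleted, the cluster continues
for $\lceil2C'w\rceil$ further levels with conditional probability at most $1/2$.
The event requires this to happen at least $ct/w-1$ times in succession, which
gives \eqref{e:levels}.

Now put $j_0=\lfloor\log_2\ell\rfloor$, $n_j=k-\lceil k2^{-j}\rceil$ for
$1\le j\le j_0$, and $n_{j_0+1}=\lceil k+hH^2\rceil$. Then
$n_{j+1}-n_j\le Ck2^{-j}$ for $1\le j\le j_0$. When $|\Cl|\in I$, the diameter
lies between $g(n_{j_0+1})$ and $2g(n_{j_0+1})$. So $\mathcal D$ implies one of
the events
\begin{align*}
E_0&=\big\{|\Cl|\ge n_1,\ g(n_1)\notin[\sqrt k/\omega,\ \omega\sqrt k/10]\big\},\\
E_j&=\big\{|\Cl|\ge n_j,\ g(n_{j+1})-g(n_j)\ge\omega\sqrt k/(10j^2)\big\},
\qquad1\le j\le j_0.
\end{align*}
By \eqref{e:KN} and Markov's inequality, $\P(E_0)=o(k^{-1/2})$. By
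\eqref{e:crit} and \eqref{e:levels},
\[
\P(E_j)\le Ck^{-1/2}\exp(-c\,\omega^22^j/j^4)\qquad\text{for }1\le j\le j_0.
\]
Finally, $\P(E_j,\ |\Cl|\in I,\ \Bad^c)\le C\,\P(E_j)\,2^j/\ell$ for
$0\le j\le j_0$. For $j<j_0$ this is \eqref{e:anti} with $n=n_{j+1}$ and
$E=E_j\cap\{|\Cl|\ge n\}$, and for $j=j_0$ it is trivial. Summing over $j$ gives
\eqref{e:goal}.\qed

\end{document}
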